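\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,booktabs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{str}[thm]{Strategy}
\newtheorem{question}{Question}

\newcommand{\OC}{\mathcal{OC}_n}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\ex}{ex}

\title{On the Odd Cycle Game without Connected Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of the odd cycle game, Maker claims one edge of $K_n$ and Breaker claims $b$ edges. Maker's aim is to own an odd cycle. We show that she succeeds if $b\le\big((\sqrt{10}-2)/3-o(1)\big)n\approx 0.3874n$, improving the bound $0.3101n$ of Corsten, Mond, Pokrovskiy, Spiegel and Szab\'o. We also show that the threshold bias of the Client-Waiter odd cycle game is exactly $\lceil n/2\rceil-1$ for large $n$. This proves a conjecture of Hefetz, Krivelevich and Tan.
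\end{abstract}

\section{Introduction}

A positional game is specified by a finite \emph{board} $X$ and a family $\mathcal F\subset 2^X$ of \emph{winning sets}. In the \emph{odd cycle game} the board is $E(K_n)$, and the family $\OC$ of winning sets consists of the edge sets of odd cycles.

We are mainly concerned with the \emph{biased Maker-Breaker} rules of Chv\'atal and Erd\H os~\cite{CE}. In each round Maker claims one free element of the board, and then Breaker claims $b$ free elements, or all of them if fewer remain. Maker wins precisely if she comes to own a whole winning set. Raising the \emph{bias} $b$ cannot hurt Breaker, and the least bias with which he wins is the \emph{threshold bias} $b_{mb}(\mathcal F)$.

Bednarska and Pikhurko~\cite{BP05} showed that a bias of $\lceil n/2\rceil-1$ lets Breaker prevent all cycles, so $b_{mb}(\OC)\le\lceil n/2\rceil-1$. In~\cite{BP08} they proved the lower bound $(1-1/\sqrt2-o(1))n\approx0.2928n$. Corsten, Mond, Pokrovskiy, Spiegel and Szab\'o~\cite{CMPSS} raised it to $((4-\sqrt6)/5-o(1))n\approx0.3101n$, which to our knowledge has remained the best bound. Our main result closes about two fifths of the remaining gap.

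\begin{thm}\label{thm:maker}
For the Maker-Breaker odd cycle game we have
\begin{equation}
b_{mb}(\OC)\ge\left(\frac{\sqrt{10}-2}{3}-o(1)\right)n\approx0.3874n.
\end{equation}
\end{thm}

The strategies in~\cite{BP08} and~\cite{CMPSS} keep Maker's graph connected. This led the authors of~\cite{CMPSS} to introduce \emph{connected rules}, under which she is obliged to play in this way. Our gain comes from disconnected moves: Maker repeatedly starts a short path away from her main component, and decides how to join the two only after seeing Breaker's reply. We do not settle the following question (see~\cite[Question~1]{CMPSS}).

\begin{question}[Bednarska and Pikhurko]\label{qu:half}
Is $b_{mb}(\OC)$ asymptotically equal to $n/2$?
\end{question}

We do settle its counterpart for \emph{Client-Waiter games}. Here a round consists of Waiter offering at least one and at most $b+1$ free elements, of which Client keeps one and Waiter gets the others. Play continues until the board is exhausted, and Client wins if she owns a winning set. We write $b_{cw}(\mathcal F)$ for the least bias with which Waiter wins.

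Hefetz, Krivelevich and Tan~\cite{HKT} showed that, for large $n$ and $b\ge n/2-1$, Waiter can keep Client's graph acyclic. They also proved that $b_{cw}(\OC)\ge(1/(4\log2)-o(1))n\approx0.3606n$, and predicted the following.

\begin{conj}[Hefetz, Krivelevich and Tan~\cite{HKT}]\label{conj:cw}
The threshold $b_{cw}(\OC)$ is asymptotically equal to $n/2$.
\end{conj}

In~\cite{CMPSS} the threshold was shown to be $\lceil n/2\rceil-1$ when Waiter may only offer edges that touch Client's graph. We obtain the same value with no restriction on Waiter, which proves Conjecture~\ref{conj:cw}.

\begin{thm}\label{thm:client}
If $n\ge3$ and $b\le\lceil n/2\rceil-2$, then Client wins the odd cycle game. Consequently, for all sufficiently large $n$,
\begin{equation}
b_{cw}(\OC)=\lceil n/2\rceil-1.
\end{equation}
\end{thm}

The vertex set of $K_n$ is $[n]=\{1,\dots,n\}$. An edge is \emph{free} if neither player has claimed it. For a vertex $v$ and a set $S\subset[n]$, we write $d(v,S)$ for the number of free edges between $v$ and $S$ in the position under discussion. For a real number $t$ we put $t_+=\max(t,0)$.

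\medskip\noindent\textbf{Outline.} Section~\ref{sec:maker} contains Maker's strategy and the proof of Theorem~\ref{thm:maker}. In Section~\ref{sec:client} we prove a general winning criterion for Client and deduce Theorem~\ref{thm:client}. Section~\ref{sec:remarks} discusses what is left open.

\section{A strategy for Maker -- Proof of Theorem~\ref{thm:maker}}\label{sec:maker}

As in~\cite{CMPSS}, Maker grows a tree with parts $A$ and $B$ in phases, and gives each new vertex of $B$ as many neighbours as Breaker allows. As there, the proof ends with a count of the edges in the position where she gets stuck. Since a tree takes fewer than $n$ rounds to build, at least $n^2/2-bn-O(n)$ edges are still free in that position. Each of them either joins $A$ to $B$ or meets a vertex outside the tree. Borrowing a term from~\cite{CMPSS}, we call the edges of the first kind \emph{saved}. Maker tries to keep both kinds rare.

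The new ingredient is that she may open a phase by claiming an edge $uv$ outside her tree. She then threatens to put either of $u$ and $v$ into $B$, and Breaker has to prepare for both. This lets her gain at least three vertices for every $b$ or so saved edges, even when few vertices remain.

\begin{defi}\label{def:settled}
A position with Maker to move is \emph{settled} if her edges form a tree with parts $A$ and $B$, and no free edge lies inside $A$, inside $B$, or between $B$ and $R=[n]\setminus(A\cup B)$. The initial position counts as settled, with $A$ a single vertex and $B=\emptyset$. In a settled position we write $a(v)=d(v,A)$ and
\[
Z=\{v\in R: a(v)\le b/2\},\qquad K=R\setminus Z.
\]
We split $K$ into the sets of \emph{weak}, \emph{light} and \emph{heavy} vertices,
\begin{align*}
W&=\{v\in K: a(v)+d(v,K)<3b/2+2\},\\
L&=\{v\in K\setminus W: a(v)\le b\},\\
H&=\{v\in K\setminus W: a(v)>b\}.
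\end{align*}
To \emph{attach} a vertex $v\in R$ means to claim a free edge between $v$ and $A$.
\end{defi}

\begin{str}\label{str:maker}
Maker closes an odd cycle whenever she can. Apart from that she plays in phases, each starting from a settled position. During the \emph{opening} of a phase, the sets in Definition~\ref{def:settled} and the functions $a$ and $d$ refer to that position, while $a_k$ and $d_k$ denote the same counts after Breaker's $k$-th turn of the phase. The opening is as follows.
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item If some $v\in Z$ has $a(v)\ge1$ and $a(v)+d(v,R)\ge3b/2+2$, she attaches $v$.
\item Otherwise, if there is a free edge $uv$ inside $L$ or inside $H$, she claims it and continues as follows.
\begin{enumerate}[(a)]\setlength{\itemsep}{0pt}
\item If $a_1(u),a_1(v)\ge1$, she names the ends so that $a_1(u)>b$ or, if this is impossible, so that $a_1(u)+d_1(v,K)>b$. She attaches $v$.
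\item Otherwise she names them so that $a_1(u)=0$. If $a_1(v)\le b/2$, she attaches $v$.
\item Otherwise she claims an edge $vx$ with $x\in K$ and $a_1(x)>b/2$. If then $a_2(v)\ge1$, she attaches $v$.
\item Otherwise, if $a_2(x)\le b$, she attaches $x$.
\item Otherwise she claims an edge $uy$ with $y\in K\setminus\{u,v,x\}$, and in the next round she attaches $x$.
\end{enumerate}
\item If neither (i) nor (ii) applies, she forfeits.
\end{enumerate}
The opening ends when a vertex is attached. Maker's graph is then a tree again, and we update $A$, $B$ and $R$, the attached vertex going to $B$. For as long as there is a free edge between $B$ and $R$ on her turn, she claims one, which moves its end in $R$ to $A$. When there is none, the phase is over.
\end{str}

The \emph{cost} of a phase is the number of edges that are free at its end and join a vertex added to $B$ in the phase to a vertex that was in $A$ before the phase.

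\begin{lemma}\label{lem:types}
Maker can follow Strategy~\ref{str:maker}. Suppose that a phase starts with $|A|=\alpha$ and that she neither wins nor forfeits in it. Then it ends in a settled position and is of one of the following types.
\begin{center}\normalfont
\begin{tabular}{cccc}
\toprule
Type & vertices added to $A$ & vertices added to $B$ & cost at most\\
\midrule
I & at least $1$ & $1$ & $\min(\alpha,b/2)$\\
II & at least $2$ & $1$ & $\min(\alpha,b)$\\
III & at least $1$ & $2$ & $\min(\alpha,b)$\\
IV & at least $2$ & $2$ & $\alpha$\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
A free edge inside $A$ or $B$ closes an odd cycle, so the final position is settled. We go through the possible openings, noting that $a(w)\le\alpha$ for all $w\in R$.

In (i) we have $d(v,R)\ge b+2$. Some edge between $v$ and $R$ therefore survives Breaker's reply, and the phase has type~I.

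Consider (ii)(a). If $a_1(u)>b$, then attaching $v$ puts $u$ into $A$ and creates more than $b$ free edges inside $A$, so Maker wins. Suppose that $a_1(u),a_1(v)\le b$. Since $u,v\notin W$,
\[
\big(a_1(u)+d_1(v,K)\big)+\big(a_1(v)+d_1(u,K)\big)\ge2(3b/2+2)-2-b>2b,
\]
so the ends can be named as required. Once $v$ is attached, Breaker must claim the $a_1(u)$ free edges between $u$ and $A$. He cannot also claim all $d_1(v,K)$ free edges between $v$ and $K$. Hence a second vertex joins $A$, and the phase has type~II.

In the remaining cases $a_1(u)=0$. Thus $a(u)\le b$, and so $u,v\in L$. Breaker spent $a(u)>b/2$ edges of his first turn between $u$ and $A$, and fewer than $b/2$ elsewhere. In particular $a_1(v)\ge1$. So (ii)(b) can be carried out, and it gives type~I.

In (ii)(c) there were $d(v,K)-1>b/2$ vertices $x\in K\setminus\{u\}$ with $vx$ free before Breaker's first turn, all with $a(x)>b/2$. Each of the fewer than $b/2$ edges just mentioned spoils at most one of them, so a suitable $x$ exists. As $a_1(v)+a_1(x)>b$, we have $a_2(v)+a_2(x)\ge1$. If $a_2(v)\ge1$, then $v$ joins $B$, both $u$ and $x$ join $A$, and the phase has type~II. In (ii)(d) we have $1\le a_2(x)\le b$. Here $u$ and $x$ join $B$ and $v$ joins $A$. Since $a_1(u)=0$, the phase has type~III.

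In (ii)(e) Breaker has spent $a(u)+a(v)$ of his first $2b$ edges between $\{u,v\}$ and $A$. The number of choices for $y$ is therefore at least
\[
d(u,K)-2-\big(2b-a(u)-a(v)\big)\ge a(v)-b/2>0.
\]
Moreover $a_3(x)\ge a_2(x)-b\ge1$, so $x$ can be attached. Now $u$ and $x$ join $B$, while $v$ and $y$ join $A$. The cost is at most $a(x)$, and the phase has type~IV.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maker}]
The reciprocal of $(\sqrt{10}-2)/3$ is $1+\sqrt{5/2}=2.5811\ldots$. If the theorem is false, then by bias monotonicity there is a constant $N$ with
\begin{equation}\label{eq:N}
1+\sqrt{5/2}<N<2.582
\end{equation}
such that Breaker wins with bias $b=\lceil n/N\rceil$ for infinitely many $n$. For each such $n$, let him play a winning strategy against Strategy~\ref{str:maker}. Every completed phase shrinks $R$, so the game reaches a settled position in which neither (i) nor (ii) applies. From now on the notation of Definition~\ref{def:settled} refers to this position.

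Let $S$ be the number of free edges between $A$ and $B$, and let $F$ be the number of free edges meeting $R$. Passing to a subsequence, we may assume that
\[
\frac{|A|}{b}\to m,\quad \frac{|B|}{b}\to\sigma,\quad \frac{|R|}{b}\to r,\quad \frac{|L|}{b}\to\ell,\quad \frac{|H|}{b}\to h,\quad \frac{S}{b^2}\to s,\quad \frac{F-b|R|}{b^2}\to f,
\]
and that $|A|\le b$ holds either for all $n$ or for none. Note that $m+\sigma+r=N$. Exactly $|A|+|B|-1$ rounds have been played, so $\binom n2\le(b+1)(|A|+|B|)+S+F$. Dividing by $b^2$ and using~\eqref{eq:N}, we obtain
\begin{equation}\label{eq:main}
s+f\ge\frac{N^2}{2}-N>\frac34.
\end{equation}
We will contradict this by bounding $s$ and $f$ from above.

\begin{obs}\label{obs:size}
We have $m+r\ge3/2$.
\end{obs}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Maker only opens a phase when some vertex has at least $3b/2+2$ free edges to $A\cup R$, and a phase removes at most two vertices from $A\cup R$.
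\end{proof}

To bound $s$, we charge a fixed price $p$ to each vertex of $B$ and spread the rest of the cost over the vertices of $A$. Let
\[
g_p(t)=\max\left\{0,\ \min(t,1/2)-p,\ \frac{\min(t,1)-p}{2}\right\}.
\]

\begin{claim}\label{claim:s}
For every $p\ge\max(1/3,m-1)$ we have $s\le p\sigma+\int_0^m g_p(t)\,dt$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Consider a free edge $wz$ with $w\in A$ and $z\in B$. Since phases end in settled positions, $w$ did not join the tree in a later phase than $z$. There are at most $2n$ pairs $wz$ whose vertices joined in the same phase. Hence $S$ is at most $2n$ plus the total cost of all phases.

Take a phase that starts with $|A|=tb$, adds $i$ vertices to $A$ and $j$ vertices to $B$, and has cost $cb$. We check that
\begin{equation}\label{eq:phase}
c\le jp+i\,g_p(t)+o(1)
\end{equation}
uniformly over all phases. For types~I and~II this follows from the definition of $g_p$. For type~III, note that $p\ge1/3$ implies $g_p(t)\le p$, so $\min(t,1)\le p+2g_p(t)\le2p+g_p(t)$. For type~IV, we have $t-1\le p+o(1)$, so $t\le\min(t,1)+p+o(1)\le2p+2g_p(t)+o(1)$.

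As $g_p$ is non-decreasing, $i\,g_p(t)\le b\int_t^{t+i/b}g_p$. The claim follows on summing~\eqref{eq:phase} over all phases.
\end{proof}

To bound $f$, list the vertices of $R$ with $L$ first, then $H$, then $W$ and finally $Z$. A vertex with $tb$ predecessors in this list has \emph{position} $t$. Let $F(v)$ be the number of free edges joining $v$ to $A$ or to a predecessor, and call $\ex(v)=F(v)/b-1$ the \emph{excess} of $v$. Then
\[
f=\lim\frac1b\sum_{v\in R}\ex(v).
\]
Put
\[
\delta=\frac32-m-\ell\qquad\text{and}\qquad\varphi(t)=\frac12-\Big(\frac32-m-t\Big)_++\Big(t-\frac32\Big)_+.
\]

\begin{claim}\label{claim:f}
The following bounds hold up to a uniform additive error of $o(1)$.
\begin{enumerate}[(a)]\setlength{\itemsep}{0pt}
\item If $v\in L$, then $\ex(v)\le\min(0,m-1)$. If $v\in H$, then $\ex(v)\le1/2-\delta$.
\item If $v\in W\cup Z$ has position $t$, then $\ex(v)\le\varphi(t)$.
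\item If $v\in Z$ has position $t$, then $\ex(v)\le t-1/2$.
\item If $W\neq\emptyset$, then the average excess in $W$ is at most $1/2-(\delta-h)/2$.
\end{enumerate}
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Since (ii) does not apply, no free edge lies inside $L$ or inside $H$. Thus $F(v)=a(v)\le\min(b,|A|)$ for $v\in L$ and $F(v)\le|A|+|L|$ for $v\in H$, which is (a).

By the definition of $W$ and because (i) does not apply,
\begin{equation}\label{eq:alt}
a(v)=0\quad\text{or}\quad F(v)<3b/2+2\qquad\text{for every }v\in W\cup Z.
\end{equation}
Also $F(v)\le a(v)+tb$. This gives (c), and together with~\eqref{eq:alt} it gives
\[
F(v)/b\le\min\big(m+t,\max(3/2,t)\big)+o(1)=1+\varphi(t)+o(1),
\]
which is (b). For (d), we share each free edge inside $W$ equally between its ends to get
\[
\sum_{v\in W}F(v)=\sum_{v\in W}\frac{\big(a(v)+d(v,K)\big)+\big(a(v)+d(v,L\cup H)\big)}2\le|W|\,\frac{3b/2+2+|A|+|L|+|H|}{2}.\qedhere
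\]
\end{proof}

We now distinguish three cases.

\medskip\noindent\textbf{Case 1.} Suppose that $|A|\le b$, so that $m\le1$ and $H=\emptyset$. Claim~\ref{claim:s} with $p=1/2$ gives
\[
s\le\frac\sigma2+\frac{(m-1/2)_+^2}{4}\le\frac\sigma2+\frac m{16}.
\]
Since $\varphi(t)\ge m-1$, the bound in Claim~\ref{claim:f}(b) holds for all vertices of $R$. By Observation~\ref{obs:size},
\[
f\le\int_0^r\varphi(t)\,dt=\frac r2-\frac{(3/2-m)^2}{2}+\frac{(r-3/2)_+^2}{2}.
\]
Now $(r-3/2)_+\le N-m-3/2$, with equality only if $\sigma=0$. Therefore
\[
s+f\le\frac{N-m}{2}+\frac m{16}+\frac{(N-3)(N-2m)}{2}=\frac{N^2}2-N-m\Big(N-\frac{41}{16}\Big).
\]
As $N>41/16$, comparison with~\eqref{eq:main} forces $m=\sigma=0$, and so $r=N$.

To exclude this, we count Breaker's edges directly. Let $v$ have at least $3b/2+2$ predecessors. Then $F(v)$ is at most the number of its predecessors, by~\eqref{eq:alt} or because $v\in L$. Hence Breaker owns at least $|A|$ edges joining $v$ to $A$ or to a predecessor. He also owns all $|B|$ edges between $v$ and $B$. It follows that
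\[
(|A|+|B|)(|R|-3b/2-3)\le b\,(|A|+|B|).
\]
Thus $r\le5/2<N$, a contradiction.

\medskip\noindent\textbf{Case 2.} Suppose that $|A|>b$ and $\delta\ge0$. Then $1\le m\le3/2-\delta$ and $0\le\ell\le1/2-\delta$. Set
\[
s_0=\frac\sigma2+\frac3{16}-\frac\delta4\qquad\text{and}\qquad f_0=\frac{r-\ell}{2}+\frac{(r-3/2)_+^2}{2}.
\]
Using $\sigma+r-\ell=N-3/2+\delta$ and $r\le N-1<1.582$, we find that
\begin{equation}\label{eq:base}
s_0+f_0\le\frac N2-\frac9{16}+\frac{0.082^2}{2}+\frac\delta4<0.732+\frac\delta4.
\end{equation}
For $0\le\e\le\delta/3$ we may apply Claim~\ref{claim:s} with $p=1/2-\e$. Since
\[
\int_0^{3/2-\delta}g_p(t)\,dt=\frac{(1-p)^2}{4}+\frac{(1-p)(1/2-\delta)}{2}+\frac{\e^2}{2},
\]
this yields
\begin{equation}\label{eq:s2}
s\le s_0-\e\Big(\sigma-\frac12+\frac\delta2\Big)+\frac{3\e^2}4.
\end{equation}

\medskip\noindent\emph{Case 2.1.} Suppose that $r-\ell\ge1/2$. A vertex of $R\setminus L$ in position $t$ has excess at most $1/2+(t-3/2)_++o(1)$, and summing these bounds gives $f\le f_0$. We estimate how much Claim~\ref{claim:f} gains over this.

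By part (a), each vertex of $H$ gains $\delta$. If $h\ge\delta$, we get $f_0-f\ge\delta^2\ge\delta/4-1/64$. Let $h<\delta$. By part (d), the vertices of $W$ gain $(\delta-h)/2$ on average. By part (c), a vertex of $Z$ in position $t\le\ell+1/2$ has excess at most $\ell\le1/2-\delta$, so it gains at least $\delta$. These two groups of vertices cover all positions between $\ell+h$ and $\ell+1/2$. Hence
\[
f_0-f\ge h\delta+\Big(\frac12-h\Big)\frac{\delta-h}{2}\ge\frac\delta4-\frac h4+h^2\ge\frac\delta4-\frac1{64}.
\]
In either event, \eqref{eq:base} and~\eqref{eq:s2} with $\e=0$ give $s+f<0.732+1/64<3/4$, contradicting~\eqref{eq:main}.

\medskip\noindent\emph{Case 2.2.} Suppose that $r-\ell<1/2$. Then $\sigma>1/2+\delta$, and~\eqref{eq:s2} with $\e=\delta/3$ gives $s\le s_0-5\delta^2/12$. Since $\varphi(t)\ge1/2-\delta$ for $t\ge\ell$, the bound in Claim~\ref{claim:f}(b) also holds for the vertices of $H$. By Observation~\ref{obs:size} we have $r\ge\ell+\delta$, so
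\[
f\le\int_\ell^r\varphi(t)\,dt=f_0-\frac{\delta^2}{2}.
\]
Together with~\eqref{eq:base}, this gives
\[
s+f<0.732+\frac\delta4-\frac{11\delta^2}{12}\le0.732+\frac3{176}<\frac34,
\]
again contradicting~\eqref{eq:main}.

\medskip\noindent\textbf{Case 3.} Suppose that $|A|>b$ and $\delta<0$. Let $p=m+\ell-1=1/2-\delta>1/2$. By Claim~\ref{claim:s},
\[
s\le p\sigma+\int_0^{1+p}g_p(t)\,dt=p\sigma+\frac{(1-p^2)_+}{4}.
\]
By Claim~\ref{claim:f}(a) and~(b), a vertex of $R\setminus L$ in position $t$ has excess at most $p+(t-1-p)_++o(1)$. Since $r\le N-1$ and $\sigma+r-\ell=N-1-p$, we obtain
\[
s+f\le p(N-1-p)+\frac{(1-p^2)_+}{4}+\frac{(N-2-p)_+^2}{2}.
\]
If $p\ge1$, the right-hand side is at most $(N-1)^2/4<3/4$, contrary to~\eqref{eq:main}. If $p<1$, put $p_0=2(N-1)/5$. Then $p_0\ge N-2$ because $N\le8/3$, and so
\[
s+f\le\frac14+\frac{(N-1)^2}{5}-\frac54(p_0-p)^2+\frac12(p_0-p)_+^2\le\frac14+\frac{(N-1)^2}{5}.
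\]
But~\eqref{eq:main} says that $s+f\ge\big((N-1)^2-1\big)/2$. It follows that $(N-1)^2\le5/2$, which contradicts~\eqref{eq:N} and finishes the proof.
\end{proof}

\section{A strategy for Client -- Proof of Theorem~\ref{thm:client}}\label{sec:client}

Client owns an odd cycle exactly when she owns a monochromatic edge in every $2$-colouring of $[n]$. Following Hefetz, Krivelevich and Tan~\cite{HKT,HKTHam}, we let her play at random and take a union bound over the colourings.

\begin{str}\label{str:client}
In every round, Client keeps a uniformly random element of the offer.
\end{str}

Their analysis shows that Client can claim an element from every member of a family $\mathcal H$ if $\sum_{S\in\mathcal H}e^{-|S|/(b+1)}<1$; see~\cite{DK} for the criterion in this form. This estimate is wasteful when the sets $S$ fill a constant proportion of the board, as they do here. The next lemma sharpens it.

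\begin{lemma}\label{lem:criterion}
Let $\mathcal H$ be a family of subsets of a non-empty board $X$. If
\begin{equation}\label{eq:criterion}
\sum_{S\in\mathcal H}\left(1-\frac{|S|}{|X|}\right)^{|X|/(b+1)}<1,
\end{equation}
then in the Client-Waiter game with bias $b$, Client can claim an element of every $S\in\mathcal H$.
\end{lemma}

\begin{proof}
Fix a deterministic strategy for Waiter and let Client follow Strategy~\ref{str:client}. Fix $S\in\mathcal H$, and write $q=b+1$ and $p=1-|S|/|X|$. We show that Client misses $S$ with probability at most $p^{|X|/q}$. This is clear if $p=0$, so let $p>0$.

Give each element of $S$ the weight $(pe^{-1})^{1/q}$ and each other element the weight $(pe^{1/p-1})^{1/q}$. For $T\subset X$ let $w(T)$ be the product of the weights in $T$. If a proportion $x$ of the elements of $T$ lies outside $S$, then
\[
w(T)=\big(pe^{x/p-1}\big)^{|T|/q}.
\]
In particular $w(X)=p^{|X|/q}$. Moreover $pe^{x/p-1}\ge x$ and $x\le1$, so
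\begin{equation}\label{eq:offer}
w(T)\ge x^{|T|/q}\ge x\qquad\text{whenever }1\le|T|\le q.
\end{equation}

We claim that after any sequence of rounds leaving a set $U$ of free elements, the probability that Client picks no element of $S$ from then on is at most $w(U)$. This holds for $U=\emptyset$. Otherwise let $T$ be Waiter's next offer. By~\eqref{eq:offer}, Client picks an element outside $S$ with probability at most $w(T)$. Whichever one she picks, the set of free elements becomes $U\setminus T$. By induction, the probability in question is at most $w(T)\,w(U\setminus T)=w(U)$.

Taking $U=X$ gives the desired bound. By~\eqref{eq:criterion}, Client meets all members of $\mathcal H$ with positive probability. So Waiter has no strategy that prevents this, and as the game is finite and of perfect information, Client has a strategy that achieves it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:client}]
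Let $n\ge3$ and $b\le\lceil n/2\rceil-2$. Then $b+1\le(n-1)/2$, so $\binom n2/(b+1)\ge n$. For each unordered partition of $[n]$ into two parts, possibly with one part empty, let $\mathcal H$ contain the set of edges inside the parts. By Lemma~\ref{lem:criterion}, Client wins provided that
\[
\Sigma_n=\frac12\sum_{k=0}^n\binom nk\left(\frac{2k(n-k)}{n(n-1)}\right)^n<1.
\]
For $n=3,4,5,6,7$ the values of $\Sigma_n$, to two decimal places, are $0.89$, $0.84$, $0.83$, $0.82$ and $0.81$.

For $n\ge8$, let $k$ be binomially distributed with parameters $n$ and $1/2$, and put $Y=(n-2k)^2/n$. Since $4k(n-k)=n^2(1-Y/n)$, we have
\[
\Sigma_n=\frac12\Big(\frac n{n-1}\Big)^n\,\E\Big[\Big(1-\frac Yn\Big)^n\Big]\le\frac12\Big(\frac87\Big)^8\,\E\big[e^{-Y}\big].
\]
Here $\E[Y]=1$ and $\E[Y^2]=3-2/n$. The function $\psi(y)=\int_0^1e^{-ty}\,dt$ is convex and decreasing, and $y\psi(y)=1-e^{-y}$. Jensen's inequality for the probability measure with density $Y$ gives
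\[
1-\E\big[e^{-Y}\big]=\E[Y\psi(Y)]\ge\psi\big(\E[Y^2]\big)\ge\psi(3)>0.316.
\]
Hence $\Sigma_n<\frac12\cdot2.911\cdot0.684<1$, and Client wins.

Finally, for large $n$ and $b\ge\lceil n/2\rceil-1$, Waiter wins by the result of~\cite{HKT} quoted in the introduction.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:remarks}

The Maker-Breaker threshold is now known to lie between roughly $0.3874n$ and $n/2$, and Question~\ref{qu:half} remains the main open problem. The constant in Theorem~\ref{thm:maker} comes from Case~3, where the worst parameters are $|A|\approx1.63b$ and $|B|\approx b/2$, with all remaining vertices heavy. We do not know whether Breaker can actually reach such a position against Strategy~\ref{str:maker}.

Since our strategy uses a second component, it says nothing about the threshold $b^c_{mb}(\OC)$ under connected rules, for which~\cite{CMPSS} gives the upper bound $0.47n$. It would be interesting to know whether disconnected moves really make Maker stronger.

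\begin{question}
Is there a constant $c>0$ such that $b^c_{mb}(\OC)\le b_{mb}(\OC)-cn$ for all large $n$?
\end{question}

Lemma~\ref{lem:criterion} also applies to any fixed number $k\ge2$ of colours. Each of the $k^n$ colourings of $[n]$ makes a proportion of at least $1/k-o(1)$ of the edges monochromatic. Client can therefore build a graph that is not $k$-colourable whenever
\[
b\le\left(\frac{\log k-\log(k-1)}{2\log k}-o(1)\right)n.
\]
By Theorem~\ref{thm:client}, this is asymptotically best possible for $k=2$.

\begin{question}
What is the asymptotic threshold bias of the Client-Waiter non-$k$-colourability game for fixed $k\ge3$?
\end{question}

\end{document}
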